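# A short proof of the Kyed–Petersen theorem on polynomials on nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyed and Petersen described the continuous functions on a Mal'cev group that are killed by all $(d+1)$-fold differences. They are the polynomials of weighted degree at most $d$ in Mal'cev coordinates. We prove this from the chain rule and the formulas of Taylor and Newton. One argument covers simply connected nilpotent Lie groups, their lattices, and all other closed cocompact subgroups. It also gives the description in exponential coordinates, with exact degrees. A final section gives direct proofs of the other results announced in their introduction.

## 1. Statement and background

### Polynomials on a group

Let $G$ be a topological group and $C(G)$ the space of continuous real functions on it. Put
$$R_gf(x)=f(xg),\qquad \Delta_g=R_g-1 ,$$
so that $R_{gh}=R_gR_h$. The spaces of *polynomials of degree at most $d$* are defined by
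$$\operatorname{Pol}_{-1}(G)=0,\qquad \operatorname{Pol}_d(G)=\{f\in C(G):\Delta_gf\in \operatorname{Pol}_{d-1}(G)\text{ for all }g\in G\}.$$
Their union is $\operatorname{Pol}(G)$.

Extend functions linearly to the group algebra $\mathbb RG$, and let $I$ be the ideal spanned by the elements $g-1$. Since $\Delta_{h_0}\cdots\Delta_{h_d}f(x)=f\big(x(h_0-1)\cdots(h_d-1)\big)$, we have
$$\operatorname{Pol}_d(G)=\{f\in C(G): f(I^{d+1})=0\}.\tag{1}$$
This is Passi's point of view [P]. Condition (1) is left–right symmetric, so the left differences used in [KP] define the same spaces.

### Mal'cev groups

Let $L$ be a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak g$. The lower central series $\mathfrak g_1=\mathfrak g$, $\mathfrak g_{k+1}=[\mathfrak g,\mathfrak g_k]$ satisfies $[\mathfrak g_k,\mathfrak g_l]\subseteq\mathfrak g_{k+l}$. A *Mal'cev basis* is a basis $X_1,\dots,X_n$ of $\mathfrak g$, with integer weights $1\le w_1\le\dots\le w_n$, such that
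$$\mathfrak g_k=\operatorname{span}\{X_i:w_i\ge k\}\quad\text{for all }k.$$

Write $g_i^s=\exp(sX_i)$ and $g_i=g_i^1$. The maps $\exp:\mathfrak g\to L$ and
$$\mathbb R^n\to L,\qquad (t_1,\dots,t_n)\mapsto g_1^{t_1}\cdots g_n^{t_n},$$
are diffeomorphisms [CG, §1.2]. The second defines the *Mal'cev coordinates* $t_i:L\to\mathbb R$. The *weight* of a monomial $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ is $|\alpha|=\sum_i w_i\alpha_i$. A polynomial has weight at most $d$ if all its monomials do.

A *Mal'cev group* is a closed cocompact subgroup $G$ of such an $L$. As in [KP, §5], a *Mal'cev basis for $G$* is a Mal'cev basis for which
$$G=\{g_1^{t_1}\cdots g_n^{t_n}: t_i\in Z_i\},\qquad\text{where each } Z_i \text{ is } \mathbb Z\text{ or }\mathbb R .$$
The case $G=L$ is included.

**Theorem 1** ([KP, Theorem 6.1 and Remark 6.2]). *Let $G\le L$ be a Mal'cev group with a Mal'cev basis, and let $d\ge0$.*

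**(i)** *The monomials $t^\alpha$ with $|\alpha|\le d$ restrict to a basis of $\operatorname{Pol}_d(G)$. In particular, the coordinate $t_i$ has degree exactly $w_i$ on $G$.*

**(ii)** *A function $F:L\to\mathbb R$ lies in $\operatorname{Pol}_d(L)$ if and only if $F(\exp\sum_i u_iX_i)$ is a polynomial in $u$ of weight at most $d$. In particular, $F\in \operatorname{Pol}(L)$ if and only if $F\circ\exp$ is a polynomial on $\mathfrak g$.*

In [KP], part (ii) is stated without the degrees.

### Earlier proofs

Kyed and Petersen first treat $G=L$. They use Leibman's theorem that polynomial maps into a nilpotent group, with suitable degree bounds, form a group [L, §3]. This is combined with two inductions on $\dim L$ and a subinduction that integrates along a central direction. They pass to general $G$ by a cohomological dimension count. That count uses Shapiro's lemma, finite-dimensionality of cohomology, and a vanishing theorem for unitary coefficients, which they prove with spectral projections and Hochschild–Serre spectral sequences. For (ii) they quote the theorem that the change of coordinates is polynomial.

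Other treatments cover particular classes of groups.

- For finitely generated discrete groups, Meyerovitch, Perl, Tointon and Yadin [MPTY, §4] prove (i) by an argument they attribute essentially to Leibman. Through (1), this case is also dual to Jennings's description of the powers of the augmentation ideal [J].
- For connected nilpotent Lie groups, Antonelli and Le Donne [AL, Corollary 1.4] prove the last assertion of (ii), even for distributions. They deduce it from a stronger theorem on horizontally polynomial functions. Its proof uses analytic regularity, a lift to a free nilpotent group, and a blow-up argument. They also show that differences and invariant derivatives define the same degree on any connected Lie group [AL, Theorem 1.2].
- For stratified groups, a differential characterization of polynomials appears in [BLU, Corollary 20.1.10].

Recent applications, such as [BJT], quote [KP] and [AL] for the result.

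### What is new

The contribution is the proof in Section 2. It rests on one criterion: *a polynomial $F$ in the Mal'cev coordinates has weight at most $d$ exactly when each $X_iF$ has weight at most $d-1$.* On such polynomials $X_i=\log(1+\Delta_{g_i})$, and every $g_i$ lies in $G$. So the criterion can be checked inside $G$, whether or not $G$ is connected. This removes the passage from $L$ to $G$, which is the heaviest part of [KP].

Beyond the facts recalled above to state the theorem, the only Lie theory we use is that $\mathfrak g$ acts by left-invariant vector fields and that $\operatorname{Ad}(\exp X)=e^{\operatorname{ad}X}$. The argument involves no cohomology, group commutator calculus, Baker–Campbell–Hausdorff formula, dilations, regularity theory, or induction over quotient groups.

The individual tools are classical. The triangular identity (3) below is familiar for homogeneous groups [FS, Chapter 1]; see [Go] for weighted degrees on general nilpotent groups. Logarithms of unipotent elements are used in [J]. The rational-grid argument in Step 2 is the standard proof of Fréchet's characterization of polynomials on $\mathbb R$ [F].

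## 2. Proof of Theorem 1

Let $P=\mathbb R[t_1,\dots,t_n]\subseteq C^\infty(L)$. Let $P_d$ be the subspace of polynomials of weight at most $d$, so that $P_d=0$ for $d<0$. Write $\partial_i=\partial/\partial t_i$. An element $X\in\mathfrak g$ acts on smooth functions by
$$XF(x)=\tfrac{d}{ds}\big|_{s=0}F(x\exp sX),$$
and $[X,Y]$ acts as $XY-YX$.

**Lemma.** *For $F\in P$ and $d\ge0$, the following are equivalent:*

- **(a)** $F\in P_d$;
- **(b)** $X_iF\in P_{d-w_i}$ *for all $i$;*
- **(c)** $X_iF\in P_{d-1}$ *for all $i$.*

*In particular, for every integer $e$,*
$$X_iP_e\subseteq P_{e-w_i}\subseteq P_{e-1}.\tag{2}$$

*Proof.* Let $x=g_1^{t_1}\cdots g_n^{t_n}$ and $y=g_{i+1}^{t_{i+1}}\cdots g_n^{t_n}$. Adding $s$ to $t_i$ replaces $x$ by
$$x\,y^{-1}g_i^s\,y=x\exp\big(s\operatorname{Ad}(y^{-1})X_i\big).$$
So at the point $x$, the field $\partial_i$ agrees with the left-invariant field
$$\operatorname{Ad}(y^{-1})X_i=e^{-t_n\operatorname{ad}X_n}\cdots e^{-t_{i+1}\operatorname{ad}X_{i+1}}X_i .$$
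This expression is a polynomial in $t$ with constant term $X_i$. The coefficient of $t^\alpha$ lies in $\mathfrak g_{w_i+|\alpha|}$, so it involves only those $X_j$ with $w_j\ge w_i+|\alpha|$. For $\alpha\ne0$ this forces $j>i$. Hence
$$\partial_i=X_i+\sum_{j>i}p_{ij}X_j,\qquad p_{ij}\in P_{w_j-w_i}.\tag{3}$$

(a)⇔(b). Differentiating monomials shows that (a) holds if and only if $\partial_iF\in P_{d-w_i}$ for all $i$. If $X_jF\in P_{d-w_j}$ for all $j>i$, then (3) gives $\partial_iF-X_iF\in P_{d-w_i}$. This yields (b)⇒(a) directly, and (a)⇒(b) by descending induction on $i$. It also proves (2).

(b)⇔(c). Since $w_i\ge1$, (b) implies (c). Assume (c). A product of $k\ge1$ elements of $\mathfrak g$ sends $F$ into $P_{d-k}$: use (c) for the factor applied first and (2) for the others. Expanding brackets writes $X_i\in\mathfrak g_{w_i}$ as a linear combination of products of $w_i$ elements of $\mathfrak g$. This gives (b). ∎

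A polynomial that vanishes on $\mathbb Z^n$ is zero, so **restriction to $G$ is injective on $P$**. For (i) it therefore suffices to show that $\operatorname{Pol}_d(G)=P_d|_G$.

**Step 1 (Taylor): $P_d|_G\subseteq\operatorname{Pol}_d(G)$.** Let $F\in P_d$ and $X\in\mathfrak g$. The $k$-th derivative of $s\mapsto F(x\exp sX)$ is $(X^kF)(x\exp sX)$, which vanishes for $k>d$ by (2). Taylor's formula gives $R_{\exp X}F=e^XF$. Thus, for $g=\exp X$,
$$\Delta_g=X+\frac{X^2}{2!}+\frac{X^3}{3!}+\cdots,\qquad X=\Delta_g-\frac{\Delta_g^2}{2}+\frac{\Delta_g^3}{3}-\cdots\qquad\text{on }P.\tag{4}$$
Both sums are finite on each $P_d$, where $X$ is nilpotent, and the second is the identity $X=\log e^X$. The first formula and (2) give
$$\Delta_gP_e\subseteq P_{e-1}\qquad\text{for all }g\in L,\ e\in\mathbb Z.\tag{5}$$
So any $d+1$ differences kill $P_d$.

**Step 2 (Newton): every $f\in\operatorname{Pol}_d(G)$ is the restriction of some $F\in P$.** For $g\in G$, the operator $\Delta_g$ preserves $\operatorname{Pol}_d(G)$ and satisfies $\Delta_g^{d+1}=0$ there. Hence, on this space,
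$$R_{g^m}=(1+\Delta_g)^m=\sum_{k=0}^d\binom mk\Delta_g^k\qquad(m\in\mathbb Z).\tag{6}$$
We claim that, on the same space,
$$R_{g_i^s}=\sum_{k=0}^d\binom sk\Delta_{g_i}^k\qquad(s\in Z_i).\tag{7}$$
For $Z_i=\mathbb Z$ this is (6). For $Z_i=\mathbb R$, apply both sides to a function, evaluate at a point, and fix an integer $q\ge1$. By (6) with $g=g_i^{1/q}$, the left side is a polynomial in $s$ on $\frac1q\mathbb Z$. It agrees with the polynomial on the right on $\mathbb Z$, hence on $\frac1q\mathbb Z$. So (7) holds for rational $s$, and by continuity for all $s$.

By (7), the value
$$f(g_1^{t_1}\cdots g_n^{t_n})=\big(R_{g_1^{t_1}}\cdots R_{g_n^{t_n}}f\big)(1)\qquad(t_i\in Z_i)$$
is a polynomial in $t_1,\dots,t_n$.

**Step 3: $\operatorname{Pol}_d(G)\subseteq P_d|_G$.** We use induction on $d$, the case $d=-1$ being trivial. Let $f\in\operatorname{Pol}_d(G)$, and write $f=F|_G$ with $F\in P$ by Step 2. The polynomial $\Delta_{g_i}F\in P$ restricts to $\Delta_{g_i}f\in\operatorname{Pol}_{d-1}(G)$. By induction and injectivity of restriction, $\Delta_{g_i}F\in P_{d-1}$. Now (4) and (5) give
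$$X_iF=\Delta_{g_i}F-\tfrac12\Delta_{g_i}^2F+\cdots\in P_{d-1}\qquad\text{for all }i.$$
By the Lemma, $F\in P_d$.

This proves the basis assertion in (i). The assertion about $t_i$ follows because $t_i\in P_{w_i}\setminus P_{w_i-1}$.

**Step 4: exponential coordinates.** Part (i) with $G=L$ says that $\operatorname{Pol}_d(L)=P_d$. For $F\in P_d$, Step 1 gives
$$F\Big(\exp\sum_iu_iX_i\Big)=\sum_{k=0}^d\frac1{k!}\sum_{i_1,\dots,i_k}u_{i_1}\cdots u_{i_k}\,(X_{i_1}\cdots X_{i_k}F)(1).$$
By (2), the terms with $w_{i_1}+\dots+w_{i_k}>d$ vanish. So $F\mapsto F\circ\exp$ maps $P_d$ into the space of polynomials in $u$ of weight at most $d$.

Since $\exp$ is onto, any function on $L$ is determined by its pull-back. In particular, this linear map is injective. Its source and target have the same finite dimension, namely $\#\{\alpha:|\alpha|\le d\}$, so it is bijective. This proves (ii). ∎

## 3. The cohomological theorem and the corollaries

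Section 2 did not use the polynomial cohomology of [KP]. For completeness, we also prove the remaining results of their introduction.

Let $G$ be locally compact and second countable. Function spaces carry the topology of uniform convergence on compact sets. For a continuous $G$-module $V$, the standard resolution consists of the spaces $C(G^{m+1},V)$, with action $(g\xi)(\mathbf x)=g\cdot\xi(g^{-1}\mathbf x)$ and differential
$$\delta\xi(x_0,\dots,x_{m+1})=\sum_j(-1)^j\xi(x_0,\dots,\widehat{x_j},\dots,x_{m+1}).$$
For $d\ge1$, the *polynomial cohomology* $H^m_{(d)}(G,V)$ is the cohomology of the subcomplex $\{\xi:I^d\xi=0\}$, with the quotient topology. The case $d=1$ is continuous cohomology $H^m(G,V)$. For discrete groups these functors also appear in Deitmar's work on higher order cohomology [D].

Below, $G$ acts trivially on $\mathbb R$, and by $(gf)(x)=f(g^{-1}x)$ on $C(G)$ and $\operatorname{Pol}_d(G)$.

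**Theorem 2** ([KP, Theorem A]). *For $d\ge1$ and $m\ge0$ there are isomorphisms of topological vector spaces*
$$H^m_{(d)}(G,\mathbb R)\cong H^m(G,\operatorname{Pol}_{d-1}(G)),\qquad H^1_{(d)}(G,\mathbb R)\cong\operatorname{Pol}_d(G)/\operatorname{Pol}_{d-1}(G).$$

The maps are those of [KP]; only the verification is shorter.

*Proof.* The formula $\tilde\xi(\mathbf x)(g)=\xi(g^{-1}\mathbf x)$ defines a map
$$C(G^{m+1})\to C(G^{m+1},C(G))^G$$
that commutes with $\delta$. Its inverse is evaluation at $g=1$, because an invariant cochain $\eta$ satisfies $\eta(\mathbf x)(g)=\eta(g^{-1}\mathbf x)(1)$. Both maps are continuous.

By linearity, $\tilde\xi(\mathbf x)(a)=(a\xi)(\mathbf x)$ for every $a\in\mathbb RG$. So by (1), $I^d\xi=0$ if and only if $\tilde\xi$ takes values in $\operatorname{Pol}_{d-1}(G)$. The complexes defining the two sides of the first isomorphism are therefore topologically isomorphic.

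For the second isomorphism, note that every $\xi\in C(G^2)$ with $\delta\xi=0$ equals $\delta f$ for $f=\xi(1,\cdot)$, and this $f$ depends continuously on $\xi$. Thus $\delta$ identifies $C(G)/\mathbb R$ with the space of all such $\xi$, topologically and equivariantly. Moreover,
$$I^d\,\delta f=0\iff I^df\subseteq\mathbb R\iff I^{d+1}f=0\iff f\in\operatorname{Pol}_d(G).$$
So the polynomial $1$-cocycles correspond to $\operatorname{Pol}_d(G)/\mathbb R$. The polynomial $0$-cochains form $\operatorname{Pol}_{d-1}(G)$, so the coboundaries correspond to $\operatorname{Pol}_{d-1}(G)/\mathbb R$. Take the quotient. ∎

**Corollary 3** ([KP]). *If $H^1(G,V)$ is finite-dimensional for every finite-dimensional continuous $G$-module $V$, then every $\operatorname{Pol}_d(G)$ is finite-dimensional.*

*Proof.* We have $\operatorname{Pol}_0(G)=\mathbb R$ and $\operatorname{Pol}_d(G)/\operatorname{Pol}_{d-1}(G)\cong H^1(G,\operatorname{Pol}_{d-1}(G))$. Induct on $d$. ∎

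**Corollary 4** ([KP]). *Let $L$ and $M$ be connected, simply connected nilpotent Lie groups. The group operations make $\operatorname{Pol}(L)$ a Hopf algebra. Every Hopf algebra homomorphism $\Psi:\operatorname{Pol}(L)\to\operatorname{Pol}(M)$ is induced by a unique continuous homomorphism $\varphi:M\to L$, and $\varphi$ is an isomorphism if and only if $\Psi$ is.*

*Proof.* By Theorem 1, $\operatorname{Pol}(L)=\mathbb R[t_1,\dots,t_n]$. By (1), this algebra is stable under inversion. For $f\in\operatorname{Pol}(L)$, formula (7) shows that $f(xy)=R_yf(x)$ is a polynomial in the coordinates of $y$ with coefficients in $\operatorname{Pol}(L)$. So it lies in $\operatorname{Pol}(L)\otimes\operatorname{Pol}(L)$, and the Hopf axioms follow from the group axioms.

The equations $t_i\circ\varphi=\Psi(t_i)$ define a continuous map $\varphi:M\to L$, which is the only map with $\Psi f=f\circ\varphi$ for all $f$. Compatibility with comultiplication says that $t_i(\varphi(xy))=t_i(\varphi(x)\varphi(y))$ for all $i$. So $\varphi$ is a homomorphism. If $\Psi$ is invertible, the same construction applied to $\Psi^{-1}$ gives a continuous inverse of $\varphi$, by uniqueness. The converse is clear. ∎
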